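\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\sym}{{\sf sym}}
\newcommand{\id}{{\sf id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof of the inverse function theorem]{A short proof of the inverse function theorem for curved L-infinity spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the inverse function theorem of Amorim and Tu: if a morphism of curved $L_\infty$ spaces induces a quasi-isomorphism of tangent complexes at a point, then it restricts to a homotopy equivalence between open neighborhoods. The only ingredients are the classical inverse function theorem and a straight-line homotopy. In suitable coordinates, the inverse and both homotopies are given by linear formulas. The argument also yields minimal charts, and applies in the holomorphic setting.
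\end{abstract}

\keywords{$L_\infty$ space, inverse function theorem, minimal chart, dg manifold}

\maketitle

\section{Introduction}

\subsection{Curved $L_\infty$ spaces}
Curved $L_\infty$ spaces, which go back to Costello~\cite{Cos}, are models for derived manifolds. We use the version of Amorim--Tu~\cite{AT}. Thus an \emph{$L_\infty$ space} $\bM=(M,\fg)$ consists of a smooth manifold $M$, a graded vector bundle $\fg=\fg_2\oplus\cdots\oplus\fg_d$ of finite rank, and degree one bundle maps
\[ \mu_k:\sym^k(\fg[1])\to\fg[1],\qquad k\geq 0,\]
subject to the $L_\infty$ relations. A \emph{morphism} $\ff=(f,f^\sharp)$ from $\bM$ to $\bN=(N,\fh)$ consists of a smooth map $f:M\to N$ and an $L_\infty$ homomorphism $f^\sharp=(f^\sharp_k)_{k\geq1}$ from $\fg$ to $f^*\fh$. Each zero $p$ of the curvature $\mu_0$ has a \emph{tangent complex}
\[ T_p\bM=\Big(T_pM\xrightarrow{\ d\mu_0|_p\ }\fg_2|_p\xrightarrow{\ \mu_1|_p\ }\fg_3|_p\xrightarrow{\ \mu_1|_p\ }\cdots\Big).\]
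The point $f(p)$ is again a zero of the curvature, and $df$ and $f_1^\sharp$ assemble into a chain map $d\ff_p:T_p\bM\to T_{f(p)}\bN$.

The purpose of this paper is to give a short, self-contained proof of the main result of~\cite{AT}.

\begin{thm}[{\cite[Theorem 1.1]{AT}}]\label{thm:main}
Let $\ff:(M,\fg)\to(N,\fh)$ be a morphism of $L_\infty$ spaces, and let $p\in M$ be a zero of the curvature at which $d\ff_p$ is a quasi-isomorphism. Then $p$ and $f(p)$ have open neighborhoods $U$ and $V$, with $f(U)\subset V$, for which
\[\ff|_U:(U,\fg|_U)\to(V,\fh|_V)\]
is a homotopy equivalence.
\end{thm}

Homotopy is meant exactly in the sense of~\cite{AT}; it is recalled in Definition~\ref{def:homotopy}.

We deduce the theorem from a normal form. The brackets of $\bM$ are encoded by a differential $Q$ on a graded algebra of functions, and one can speak of graded coordinates (Section~\ref{sec:functions}).

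\begin{thm}\label{thm:split}
Let $p$ be a zero of the curvature of $\bM$. On a neighborhood of $p$ there are coordinates $(z,u,v)=(z^j,u^i,v^i)$, vanishing at $p$, in which
\[ Qz^j=q^j(z),\qquad Qu^i=v^i,\qquad Qv^i=0,\]
and such that the linear parts of the $z^j$ at $p$ represent a basis of the cohomology of the complex dual to $T_p\bM$.
\end{thm}

In other words, $\bM$ is locally isomorphic to the product of a minimal $L_\infty$ space and a linear contractible one. This implies the existence of minimal charts \cite[Theorem 1.3]{AT}; see Corollary~\ref{cor:minimal}.

\subsection{About the proofs}
Everything rests on one observation. In coordinates as above, two morphisms into the space which have the same $z$-component are joined by a straight-line homotopy (Lemma~\ref{lem:line}).

We use it twice. First, integrating the homotopy gives a Poincar\'e lemma, which removes $u$ and $v$ from $Qz$ one degree at a time. This proves Theorem~\ref{thm:split} in finitely many steps. Next, to prove Theorem~\ref{thm:main}, we put only the target in normal form. By the hypothesis and the classical inverse function theorem, the functions $\ff^*z$ serve as the $z$-coordinates of a normal form on the source. The inverse of $\ff$ is then the morphism which keeps $z$ and sets the remaining coordinates to zero, and the observation provides both homotopies. As $U$ and $V$ are products of one and the same open set with two balls, the homotopies visibly stay inside them.

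The proof in~\cite{AT} develops an obstruction theory for curved homomorphisms, shows that it is homotopy invariant for spaces, and proves a curved homotopy transfer theorem. It then builds minimal charts on both sides, up to homotopy. We need neither obstruction theory nor homotopy transfer, and we never compose or concatenate homotopies. Only definitions are imported from~\cite{AT}, although the plan of reducing to the classical theorem through a minimal model is already there.

\subsection{Other related works}
Splitting off a contractible factor is a classical idea, and we claim no novelty for it. For free commutative dg algebras it is due to Sullivan~\cite[\S2]{Sul}; see also \cite[\S14]{FHT}. Our induction on the degree and the homotopy $u\mapsto tu$ are adapted from that theory. Kontsevich~\cite[\S4]{Kon} uses the corresponding decomposition of formal $Q$-manifolds to invert quasi-isomorphisms of uncurved $L_\infty$ algebras. Taking $u$ and $Qu$ as coordinates is the elimination of contractible pairs of BRST theory; see \cite{BGST} and \cite[\S3.4]{GR}. The resulting local product structure of a finite-dimensional $Q$-manifold is stated by Grigoriev--Kotov~\cite[\S2]{GK}, and related normal forms are studied in \cite{Vai,KLS}. Our contribution is to show that an elementary form of this splitting, proved here in full, is all that Theorem~\ref{thm:main} requires.

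Behrend--Liao--Xu~\cite{BLX1,BLX2} obtained an inverse function theorem independently of~\cite{AT}. They construct local sections of \'etale fibrations by iterated homotopy transfer. General morphisms are reduced to fibrations by means of derived path spaces, whose construction is a further application of homotopy transfer. For trivial fibrations their sections exist near the whole zero locus of the curvature. Such global statements, like \cite[Conjecture 1.2]{AT}, are not considered here.

\subsection{Organization of the paper}
Section~\ref{sec:functions} fixes the language of functions and coordinates. Section~\ref{sec:homotopy} translates the homotopies of~\cite{AT} into this language and constructs the straight-line homotopy. Theorems~\ref{thm:split} and~\ref{thm:main} are proved in Section~\ref{sec:theorems}.

\section{Functions on curved $L_\infty$ spaces}\label{sec:functions}

This section reviews the standard description of an $L_\infty$ space by its Chevalley--Eilenberg algebra; compare \cite[\S1]{BLX1}. The Koszul sign rule is in force throughout.

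\subsection{The algebra of functions}
For $\bM=(M,\fg)$ put
\[ A(\bM)=\Gamma\big(M,\sym(\fg[1]^\vee)\big).\]
This graded commutative algebra lives in degrees $\leq0$, and its degree zero part is $C^\infty(M)$. Let $\xi=\sum_a\xi^ae_a$ be the tautological element, where $e_a$ is a local homogeneous frame of $\fg[1]$ and $\xi^a$ is the dual frame. It has degree zero. For a sequence $\phi=(\phi_k)$ of symmetric multilinear maps and an element $\alpha$ of degree zero, write
\[\phi(\alpha)=\sum_k\frac1{k!}\,\phi_k(\alpha,\ldots,\alpha).\]
The sequence $\phi$ and its generating function $\phi(\xi)$ determine each other.

The brackets correspond to the degree one derivation $Q$ of $A(\bM)$ given by
\[ Q\xi:=\sum_a(Q\xi^a)e_a=\mu(\xi).\]
It vanishes on $C^\infty(M)$ for degree reasons, and the $L_\infty$ relations say that $Q^2=0$. In particular, a free graded commutative $C^\infty(M)$-algebra on finitely many generators of negative degree, with any differential, comes from an $L_\infty$ space.

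In the same way, the equations for an $L_\infty$ homomorphism $f^\sharp$ are the coefficients of the single identity
\begin{equation}\label{eq:hom}
Q\alpha=\mu(\alpha),\qquad\text{where }\alpha=f^\sharp(\xi).
\end{equation}
Here $Q$ belongs to the source and $\mu$ to the target. Let $\eta$ be the tautological element of $\bN$, and extend $f^*:C^\infty(N)\to C^\infty(M)$ to an algebra map $\ff^*:A(\bN)\to A(\bM)$ by $\ff^*\eta=f^\sharp(\xi)$. Then \eqref{eq:hom} reads $Q\ff^*=\ff^*Q$. So morphisms over $f$ are the same as dg algebra maps extending $f^*$, and this identification respects composition.

For $p\in M$, let $\fm_p\subset A(\bM)$ be the ideal spanned by the smooth functions vanishing at $p$ and all elements of negative degree. We say that its elements \emph{vanish at $p$}. The \emph{linear part} $[a]$ of $a\in\fm_p$ is its class in
\[ T_p^\vee\bM:=\fm_p/\fm_p^2=T_p^\vee M\oplus\fg[1]^\vee|_p.\]
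If $\mu_0(p)=0$, then $Q$ preserves $\fm_p$. Since $Q\xi=\mu_0+\mu_1(\xi)+\cdots$, the induced differential makes $T^\vee_p\bM$ the dual complex of $T_p\bM$. The map induced by $\ff^*$ on these complexes is the dual of $d\ff_p$.

\subsection{Coordinates}\label{subsec:coordinates}
Write $\bM|_U=(U,\fg|_U)$ for $U\subset M$ open. Homogeneous elements $w=(w^1,\ldots,w^n)$ of $A(\bM|_U)$ are \emph{coordinates} on $U$ if those of degree zero identify $U$ with an open subset of a Euclidean space, and the others freely generate $A(\bM|_U)$ over $C^\infty(U)$. Every element is then uniquely a function $a(w)$, smooth in the coordinates of degree zero and polynomial in the rest.

Suppose that $\bN$ has coordinates $w$, and write $Qw=q(w)$. A morphism $\bM\to\bN$ is then the same as a substitution $a(w)\mapsto a(Y)$, where the $Y^i\in A(\bM)$ have the degrees of the $w^i$, those of degree zero map $M$ into the coordinate domain, and $QY=q(Y)$.

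Let $p$ be a zero of the curvature of $\bM$. We call homogeneous elements $z=(z^j)$ of $\fm_p$ a \emph{minimal system} at $p$ if the $[z^j]$ are cocycles whose classes form a basis of $H^*(T_p^\vee\bM)$. Minimal systems clearly exist.

\begin{lem}\label{lem:complete}
Every minimal system $z$ at $p$ extends to coordinates $(z,u,v)$ near $p$ which vanish at $p$ and satisfy $Qu^i=v^i$.
\end{lem}

\begin{proof}
Choose homogeneous $u^i\in\fm_p$ whose linear parts form a basis of a complement to the cocycles in $T_p^\vee\bM$, and put $v^i=Qu^i$. The $[v^i]$ form a basis of the coboundaries, so $([z],[u],[v])$ is a basis of $T_p^\vee\bM$.

By the classical inverse function theorem, the members of $(z,u,v)$ of degree zero form a chart of $M$ near $p$. The components in $\sym^1$ of the other members form a frame of $\fg[1]^\vee$ near $p$. Each of these members differs from the corresponding frame element by a polynomial in frame elements of degree strictly closer to zero. Such a triangular substitution is invertible, so these members are free generators too.
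\end{proof}

\section{Homotopy of $L_\infty$ morphisms}\label{sec:homotopy}

In this section we show that a homotopy of dg algebras, in the usual sense, gives a homotopy in the sense of~\cite{AT}. We then write down the only homotopy that we shall need.

\subsection{Homotopies and paths}
Choose flat torsion-free connections on $T_M$ and $T_N$, and flat connections on the graded bundles $\fg$ and $\fh$. They exist on coordinate neighborhoods, and what follows holds for every choice. Put $\widetilde\fg=T_M\oplus\fg$, with $T_M$ in degree one. The brackets are extended to $\widetilde\fg$ by imposing on $\phi=\mu$ the rule
\begin{equation}\label{eq:ext}
\phi_{k+1}(X,a_1,\ldots,a_k)=(\nabla_X\phi_k)(a_1,\ldots,a_k),\qquad X\in T_M,
\end{equation}
and likewise for $\widetilde\fh$. Given a smooth map $F:M\times[0,1]\to N$, adjoin to $F^*\widetilde\fh$ a symbol $dt$ of degree one. The result, denoted $F^*\widetilde\fh_{[0,1]}$, has the brackets
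\begin{equation}\label{eq:tensor}
\mu_0^\otimes=\mu_0-dt\,\partial_tF,\qquad
\mu_1^\otimes=\mu_1-dt\,\nabla_{\partial_t},\qquad
\mu_k^\otimes=\mu_k\quad(k\geq2).
\end{equation}
These are the formulas of \cite[\S4.3]{AT}, with $dt$ moved to the left of elements of $\widetilde\fh[1]$. Let $\pi_1:M\times[0,1]\to M$ be the projection.

\begin{defi}[{\cite[Definition 4.5]{AT}}]\label{def:homotopy}
A \emph{homotopy} between morphisms $\fe_0,\fe_1:\bM\to\bN$ is a smooth map $F$ as above with an $L_\infty$ homomorphism $F^\sharp:\pi_1^*\widetilde\fg\to F^*\widetilde\fh_{[0,1]}$ such that
\begin{itemize}
\item $F_1^\sharp(X)=dF(X)$ for $X\in T_M$, and $\phi=F^\sharp$ satisfies \eqref{eq:ext} for $k\geq1$;
\item $(F,F^\sharp)$ restricts to $\fe_0$ at $t=0$ and to $\fe_1$ at $t=1$.
\end{itemize}
The homomorphism equations are evaluated on inputs independent of $t$. A morphism $\ff$ is a \emph{homotopy equivalence} if there is a morphism $\fe$ such that $\fe\circ\ff$ and $\ff\circ\fe$ are homotopic to the identities.
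\end{defi}

On the side of functions, consider the dg algebra
\[ A_I(\bM)=\Gamma\big(M\times[0,1],\pi_1^*\sym(\fg[1]^\vee)\big)[dt],\qquad D=Q+dt\,\partial_t.\]
Its elements of degree zero have the form $c+dt\,b$, with $c$ a smooth function and $|b|=-1$. A tuple of them is substituted into a smooth function $g$ by Taylor's formula, which terminates because $dt^2=0$:
\[ g(c+dt\,b)=g(c)+dt\sum_i b^i\,\partial_ig(c).\]

\begin{defi}
Let $\bN$ have coordinates $w$, with $Qw=q(w)$. A \emph{path} of morphisms $\bM\to\bN$ is a substitution
\[\Phi:A(\bN)\to A_I(\bM),\qquad a(w)\mapsto a(Y),\]
where the $Y^i$ have the degrees of the $w^i$, those of degree zero define modulo $dt$ a map $F:M\times[0,1]\to N$, and $DY=q(Y)$. Its \emph{ends} are the morphisms obtained by setting $dt=0$ and $t=0$ or $1$.
\end{defi}

By the chain rule, the equation $DY=q(Y)$ is equivalent to $D\Phi=\Phi Q$, and $\Phi$ has the same description in any other local coordinates on $\bN$.

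\begin{lem}\label{lem:path}
The two ends of a path are homotopic.
\end{lem}

\begin{proof}
The homotopy is the Taylor expansion of the path. Work locally, in the coordinates $(x,\xi)$ on $\bM$ and $w=(y,\eta)$ on $\bN$ given by affine charts and flat frames, so that $\nabla$ is ordinary differentiation. The tautological element of $\widetilde\fg[1]$ is $\widetilde\xi=(\theta,\xi)$, where $\theta$ is dual to the frame $\partial/\partial x$. For $a\in A_I(\bM)$ let $\tau a$ be the formal Taylor series in $\theta$ of $a(x+\theta,\xi,t,dt)$.

Rule \eqref{eq:ext} for the brackets says that $\mu(\widetilde\xi)=\tau(\mu(\xi))$. On the source, this means that the differential $\widetilde Q$ encoding $\widetilde\fg$ satisfies $\widetilde Q\theta=0$ and $\widetilde Q\xi=\tau Q\xi$, whence $\widetilde Q\tau=\tau Q$. On the target, it means that the brackets of $\widetilde\fh$ at $y$ are the Taylor coefficients of $q$ at $(y,0)$.

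Put $Y=\Phi(w)$, and define $F^\sharp$ by its generating function
\[ \alpha=F^\sharp(\widetilde\xi):=\tau Y-(F,0).\]
For degree reasons $Y|_{\xi=0}=(F,0)$. Hence $\alpha$ has no constant term, and $F_1^\sharp(X)=dF(X)$. Rule \eqref{eq:ext} holds for $k\geq 1$ because $\tau Y$ is a Taylor series. The definition is invariant under affine changes of charts and constant changes of frames, so $F^\sharp$ is globally defined. At $t=0,1$ it restricts to the ends of $\Phi$.

Finally, apply $\tau$ to $DY=q(Y)$. Since Taylor expansion respects composition,
\[ \widetilde Q\alpha+dt\,\partial_tF+dt\,\partial_t\alpha=q\big((F,0)+\alpha\big)=\mu(\alpha),\]
where $q$ is expanded at $(F,0)$ and $\mu$ denotes the brackets of $F^*\widetilde\fh$. By \eqref{eq:tensor} this says $\widetilde Q\alpha=\mu^\otimes(\alpha)$, which is the homomorphism equation \eqref{eq:hom} for $F^\sharp$.
\end{proof}

\subsection{The straight-line homotopy}

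\begin{defi}\label{def:split}
Coordinates $(z,u,v)$ on $\bN$ are \emph{split} if
\begin{itemize}
\item[(i)] $Qu^i=v^i$ for all $i$, so that $Qv^i=0$ and $|u^i|<0$;
\item[(ii)] the $z$'s and the $v$'s of degree zero identify $N$ with a product $W\times B$, where $W$ is open and $B$ is an open ball centered at the origin;
\item[(iii)] each $Qz^j=q^j(z)$ is a function of $z$ alone.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:line}
Let $\bN$ have split coordinates $(z,u,v)$, and let $\fe_0,\fe_1:\bM\to\bN$ be morphisms with $\fe_0^*z=\fe_1^*z$. Then $\fe_0$ and $\fe_1$ are the ends of a path. In particular, they are homotopic.
\end{lem}

\begin{proof}
Set
\begin{align*}
\Phi z&=\fe_0^*z,\\
\Phi u&=(1-t)\,\fe_0^*u+t\,\fe_1^*u,\\
\Phi v&=D\Phi u=(1-t)\,\fe_0^*v+t\,\fe_1^*v+dt\,(\fe_1^*u-\fe_0^*u).
\end{align*}
The underlying map takes values in $W\times B$ because $B$ is convex. We have $D\Phi u=\Phi v$, $D\Phi v=0$ and $D\Phi z=\fe_0^*Qz=q(\Phi z)$. So $\Phi$ is a path with ends $\fe_0$ and $\fe_1$, and Lemma~\ref{lem:path} applies.
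\end{proof}

\begin{cor}[Poincar\'e lemma]\label{cor:poincare}
Let $\bN$ have split coordinates $(z,u,v)$. If $a\in A(\bN)$ is homogeneous and $Qa=0$, then $a=a(z,0,0)+Qb$ for some $b\in A(\bN)$ of degree $|a|-1$.
\end{cor}

\begin{proof}
The substitution $(z,u,v)\mapsto(z,0,0)$ is a morphism $\bN\to\bN$, and Lemma~\ref{lem:line} gives a path $\Phi$ from it to the identity. Write $\Phi a=a_t+dt\,b_t$, so that $a_0=a(z,0,0)$ and $a_1=a$. The coefficient of $dt$ in $D\Phi a=0$ gives $\partial_ta_t=Qb_t$. Take $b=\int_0^1b_t\,dt$.
\end{proof}

\section{The inverse function theorem for $L_\infty$ spaces}\label{sec:theorems}

We now construct split coordinates and use them to invert $\ff$.

\subsection{Minimal charts}
The following is Theorem~\ref{thm:split}, with the shape of the neighborhood specified.

\begin{thm}\label{thm:normal}
Every zero $p$ of the curvature of $\bM$ has a neighborhood $U$ with split coordinates $(z,u,v)$, vanishing at $p$, such that $z$ is a minimal system at $p$.
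\end{thm}

\begin{proof}
Choose a minimal system $z$, extend it to coordinates $(z,u,v)$ by Lemma~\ref{lem:complete}, and restrict to a neighborhood of the form $U=W\times B$. Conditions (i) and (ii) of Definition~\ref{def:split} hold. By induction on $k$, we modify $z$ so that (iii) holds for all $z^j$ of degree $\geq-k$. For $k=0$ there is nothing to do, as $Q$ vanishes in degree zero.

Suppose this has been done for some $k\geq0$. Let $A_k\subset A(\bM|_U)$ be the subalgebra generated over $C^\infty(U)$ by all the $u^i$ and $v^i$ and by the $z^j$ of degree $\geq-k$. Since no coordinate has positive degree, $A_k$ contains every element of degree $\geq-k$. In particular it is preserved by $Q$. By the induction hypothesis, it is the algebra of functions of an $L_\infty$ space with split coordinates.

For each $z^j$ of degree $-k-1$, the element $Qz^j$ is closed and of degree $-k$, so it lies in $A_k$. Corollary~\ref{cor:poincare}, applied to $A_k$, gives
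\[ Qz^j=q^j(z)+Qb^j,\]
where $b^j\in A_k$ has degree $-k-1$ and $q^j$ involves only $z$'s of degree $\geq-k$. Replace each such $z^j$ by $z^j-b^j$. This is an invertible change of coordinates on $U$, because the $b^j$ involve only coordinates that are left unchanged. As $Q(z^j-b^j)=q^j(z)$, the induction step is complete.

After finitely many steps the coordinates are split, and they still vanish at $p$. The complex $T_p^\vee\bM$ is now the direct sum of the subcomplex spanned by the $[z^j]$ and the acyclic subcomplex spanned by the $[u^i]$ and $[v^i]$. The number of $z$'s is still $\dim H^*(T_p^\vee\bM)$. Hence the first summand has zero differential, and $z$ is a minimal system.
\end{proof}

\begin{cor}\label{cor:minimal}
In the situation of Theorem~\ref{thm:normal}, the submanifold $W\times\{0\}\subset U$ underlies an $L_\infty$ space $\bW$ such that $T_p\bW$ has zero differential, and the inclusion extends to a homotopy equivalence $\bW\to\bM|_U$.
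\end{cor}

\begin{proof}
Let $\bW$ have coordinates $z$ and differential $Qz=q(z)$. Setting $u=v=0$ defines a morphism $\mathfrak i:\bW\to\bM|_U$, and the inclusion of the functions of $z$ defines a morphism $\mathfrak p:\bM|_U\to\bW$. Then $\mathfrak p\circ\mathfrak i=\id$, and $\mathfrak i\circ\mathfrak p$ is homotopic to the identity by Lemma~\ref{lem:line}.
\end{proof}

The corollary is not used below. In~\cite{AT} the equivalence is moreover described by a sum over trees, a description which we do not reprove.

\subsection{The homotopy inverse}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:normal}, some neighborhood $V'=W'\times B'$ of $f(p)$ has split coordinates $(z',u',v')$ such that $z'$ is a minimal system at $f(p)$. Write $Qz'=q(z')$, and put $z=\ff^*z'$ on $f^{-1}(V')$. Since $\ff^*$ commutes with $Q$, we have
\begin{equation}\label{eq:same}
Qz=q(z).
\end{equation}
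Since $d\ff_p$ is a quasi-isomorphism, so is its dual, and therefore $z$ is a minimal system at $p$. Lemma~\ref{lem:complete} extends it to coordinates $(z,u,v)$, with $Qu=v$, on a neighborhood $U\subset f^{-1}(V')$ of $p$. We may take $U=W\times B$, with $W\subset W'$ open and $B$ a ball centered at the origin. By \eqref{eq:same} these coordinates are already split.

Put $V=W\times B'$. Then $f(U)\subset V$, because $\ff^*z'=z$. Define
\[\fe:\bN|_V\to\bM|_U,\qquad \fe^*z=z',\quad\fe^*u=0,\quad\fe^*v=0.\]
The underlying map sends $V$ to $W\times\{0\}\subset U$, and $\fe$ is a morphism by \eqref{eq:same}. Moreover
\[(\fe\circ\ff|_U)^*z=z,\qquad(\ff|_U\circ\fe)^*z'=z'.\]
By Lemma~\ref{lem:line}, the two composites are homotopic to the identities of $\bM|_U$ and $\bN|_V$.
\end{proof}

\begin{rmk}
The only analytic tools used were the classical inverse function theorem, Taylor expansion, and integration over $t\in[0,1]$. The proofs therefore apply unchanged to holomorphic $L_\infty$ spaces, once $M$ and $N$ are replaced by coordinate balls. The homotopies are then smooth in $t$ and holomorphic for each fixed $t$, as required in \cite[Remark 4.6]{AT}.
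\end{rmk}

\end{document}
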